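\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trdeg}{trdeg}

\title[All input-output equations of a compartmental model]{Linear compartmental models: all input-output equations, their orders, and their coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
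Gross, Harrington, Meshkat, and Shiu attached one determinantal input-output equation to each output of a linear compartmental model. We describe all input-output equations, with no hypothesis on the graph, inputs, outputs, or leaks. They are generated by explicit determinantal equations, each involving at most two outputs. The number of independent equations within prescribed orders, one for each input and output, is given by a count of vertex-disjoint paths and does not depend on the leaks. We also give explicit generators for the field of input-output identifiable functions. As applications, we answer two questions on input-output GCDs, determine what the single-output equations decide about local identifiability, and extend the theorem on adding a leak to arbitrary graphs.
\end{abstract}

\maketitle

\section{Introduction}

A model is structurally identifiable when its parameters can be recovered from perfect observations of its inputs and outputs. For a linear compartmental model, the usual test eliminates the unobserved compartments and examines the coefficients of the resulting \emph{input-output equations}. This leads to the question we study: which input-output equations does a model have?

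Our starting point is the main theorem of Gross, Harrington, Meshkat, and Shiu \cite[Theorem 3.8]{GHMS}, which refines a formula of Meshkat, Sullivant, and Eisenberg \cite{MSE}. For each output reached by an input, it gives one equation, computed from the subgraph of compartments that reach that output. The coefficients were later expressed as sums over forests by Bortner et al.\ \cite{BGMSS}. It was conjectured in \cite[Remark 3.10]{GHMS} that these equations suffice to decide identifiability. Ovchinnikov, Pogudin, and Thompson proved this for strongly connected models with an input \cite[Main Result 3]{OPT}.

Models with several outputs usually have further equations, of lower order. Ponce Carrion and Sullivant \cite{PCS} recently gave an algorithm that computes them when an attainable list of orders is supplied. They also found a model in which the extra equations are needed for identifiability, so the conjecture fails in general. Their main question is which lists of orders are attainable. For models with a leak in every compartment, they derive a necessary condition from Menger's theorem. An obstacle to a converse is that different systems of disjoint paths can cancel in the relevant determinant \cite[Example 5.16]{PCS}.

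We prove three theorems, each valid for every linear compartmental model.
\begin{enumerate}
\item \emph{Generators} (Theorem~\ref{thm:gen}). The equations of \cite{GHMS}, together with one determinantal equation for each pair of outputs and each strong component upstream of both, generate all input-output equations.
\item \emph{Orders} (Theorem~\ref{thm:orders}). Bound the order of each input and output separately, and let $Z$ be the set of derivatives allowed. The linear input-output equations in $Z$ form a space of dimension $|Z|-\rho(Z)$, where $\rho(Z)$ is a maximum number of disjoint paths in a layered copy of the graph. In particular, we characterize the attainable lists of orders.
\item \emph{Coefficients} (Theorem~\ref{thm:field}). The field of input-output identifiable functions is generated by the coefficients of the equations of \cite{GHMS} and of one further explicit polynomial for each pair of outputs.
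\end{enumerate}
Table~\ref{table} compares these theorems and their consequences with earlier results.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{3.5cm}p{5.4cm}p{5.8cm}}
\hline
{\bf Topic} & {\bf Earlier result} & {\bf This work}\\ \hline
Closed-form equations & One per output \cite{GHMS,BGMSS} & A generating set (Theorem~\ref{thm:gen})\\
Attainable orders & Necessary condition, leaks in all compartments \cite{PCS} & Necessary and sufficient, any leaks (Corollary~\ref{cor:profiles})\\
Input-output GCD & A divisor of it \cite{GHMS} & Its value (Proposition~\ref{prop:gcd})\\
Explicit generators of identifiable functions & Strongly connected models with an input \cite{OPT} & All models (Theorem~\ref{thm:field})\\
Adding a leak & Strongly connected, an input, no leaks \cite{GHMS} & Any trap containing an output, in any model (Theorem~\ref{thm:leak})\\
\hline
\end{tabular}
\medskip
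\caption{Summary of results.}\label{table}
\end{table}

The layered graph in (2) is a version of the dynamic graph of structured systems theory \cite{MP,Poljak}. For general structured systems, whose diagonal entries may vanish, Poljak showed that the corresponding rank can be smaller than the path count \cite{Poljak}. For generic matrix pencils, Iwata and Shimizu characterized the sums of the minimal indices \cite{IS}. We avoid the cancellation problem by bounding the dimension of a variety instead of expanding a determinant.

Section~\ref{sec:back} contains background. We prove the results on input-output equations in Section~\ref{sec:io} and those on identifiability in Section~\ref{sec:id}. Section~\ref{sec:ex} gives examples showing that two natural strengthenings are false, and Section~\ref{sec:disc} is a discussion.

\section{Background}\label{sec:back}

We mostly use the notation of \cite{GHMS}. A \emph{linear compartmental model} $\M=(G,In,Out,Leak)$ consists of a simple directed graph $G=(V,E)$, with $n=|V|$, and three subsets of $V$. An edge $w\to v$ has a parameter $a_{vw}$, and a compartment $w\in Leak$ has a parameter $a_{0w}$. Put $a_{0w}=0$ for $w\notin Leak$. The \emph{compartmental matrix} $A$ has entries
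\[
A_{vw}=a_{vw}\ \text{ for each edge } w\to v,\qquad A_{ww}=-a_{0w}-\sum_{w\to v}a_{vw},
\]
and zeros elsewhere. The model equations are
\begin{equation}\label{eq:ode}
x'=Ax+u,\qquad y_i=x_i\quad(i\in Out),
\end{equation}
where $u_j=0$ for $j\notin In$. The parameters are independent indeterminates. We write $K$ for the field they generate over $\C$, and $\Kb$ for its algebraic closure.

We say that $w$ \emph{reaches} $v$ if there is a directed path, possibly of length zero, from $w$ to $v$. Let $H_v$ be the set of compartments that reach $v$. For an output $i$, the set $H_i$ induces the \emph{output-reachable subgraph} of \cite{GHMS}. Let $U$ be the set of compartments that no input reaches. A strong component is \emph{terminal} if no edge leaves it, and is a \emph{trap} if it is terminal and has no leak.

For $H\subseteq V$, let $A_H$ be the principal submatrix of $A$ on $H$. It is the compartmental matrix of the \emph{restriction} of $\M$ to $H$, in which edges leaving $H$ become leaks. The rates of the restriction are again algebraically independent. Set
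\[
\chi_H=\det(sI-A_H),\qquad N^H=\adj(sI-A_H),\qquad R=(sI-A)^{-1}.
\]
If $H$ is a union of strong components $S$, then $\chi_H=\prod_S\chi_S$. If no edge enters $H$ and $i\in H$, then
\begin{equation}\label{eq:row}
R_{ij}=N^H_{ij}/\chi_H\quad (j\in H),\qquad R_{ij}=0\quad(j\notin H).
\end{equation}

\subsection{Input-output equations}

By differentiating \eqref{eq:ode}, we can write each $x_v^{(m)}$ as a linear form in the \emph{free variables} $x_w$ ($w\in V$) and $u_j^{(l)}$ ($j\in In$, $l\ge0$). An \emph{input-output equation} is a polynomial equation over $K$ in the $y_i^{(m)}$ and $u_j^{(m)}$ that becomes an identity after this substitution. The substitution is linear, so the equations in any given set of variables form an ideal generated by homogeneous linear equations. From now on we consider only these. With $\partial=d/dt$, they have the form
\begin{equation}\label{eq:lin}
\sum_{i\in Out}q_i(\partial)\,y_i=\sum_{j\in In}b_j(\partial)\,u_j,\qquad q_i,b_j\in K[s].
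\end{equation}
We view $q$ as a row vector indexed by $V$, with zeros outside $Out$.

\begin{lemma}\label{lem:mult}
Equation \eqref{eq:lin} is an input-output equation if and only if $p=qR$ is a vector of polynomials and $b_j=p_j$ for all $j\in In$.
\end{lemma}

\begin{proof}
Division by the monic matrix polynomial $sI-A$ gives $q=p(sI-A)+r$, with $p$ polynomial and $r$ constant, both unique. Then $q(\partial)x=p(\partial)u+rx$. Now compare coefficients of the free variables.
\end{proof}

By \eqref{eq:row} and Lemma~\ref{lem:mult}, every output $i$ satisfies
\begin{equation}\label{eq:one}
\chi_{H_i}(\partial)\,y_i=\sum_{j\in In\cap H_i}N^{H_i}_{ij}(\partial)\,u_j .
\end{equation}
This is the equation of \cite[Theorem 3.8]{GHMS}, except that we allow the sum to be empty.

\begin{eg}\label{ex:run}
Consider the model $1\leftarrow3\rightarrow2$ with $In=Out=\{1,2\}$ and no leaks. It is a simplified version of an example in \cite[\S3]{PCS}. Here $H_1=\{1,3\}$, $H_2=\{2,3\}$, and $U=\{3\}$. The equations \eqref{eq:one} are
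\[
y_i''+(a_{13}+a_{23})y_i'=u_i'+(a_{13}+a_{23})u_i\qquad(i=1,2).
\]
\end{eg}

\subsection{Identifiability}

\begin{defn}
Let $F(\M)$ be the smallest field between $\C$ and $K$ such that the space of input-output equations is spanned by equations with coefficients in that field. Let $F_0(\M)$ be the field generated over $\C$ by the coefficients of the equations \eqref{eq:one}. The model is \emph{generically locally identifiable} if $K$ is algebraic over $F(\M)$, and \emph{generically globally identifiable} if $K=F(\M)$. Using $F_0(\M)$ instead defines identifiability \emph{from the coefficient map}.
\end{defn}

The field $F(\M)$ is the field of input-output identifiable functions of \cite{OPT}, and it is generated by the coefficients of a monic characteristic set. Thus these are the field-theoretic forms of \cite[Definitions 2.12 and 3.9]{GHMS}.

We use two standard facts about fields of definition. First, if an input-output equation is the only one in its set of variables up to a scalar, and one of its coefficients is $1$, then all its coefficients lie in $F(\M)$. Second, an automorphism of $\Kb$ over $\C$ fixes $F(\M)$ pointwise if and only if it preserves the $\Kb$-span of the input-output equations.

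\section{Results on input-output equations}\label{sec:io}

In this section we find a generating set (Section~\ref{sec:gen}), compute the input-output GCDs (Section~\ref{sec:gcd}), and determine which orders occur (Section~\ref{sec:orders}).

\subsection{A generating set}\label{sec:gen}

For $\theta\in\Kb$, call a strong component $S$ a \emph{$\theta$-component} if $\chi_S(\theta)=0$. The next lemma is an eigenvector form of classical results on structural observability and controllability of compartmental models; see \cite{GC}.

\begin{lemma}\label{lem:spec}
Every linear compartmental model has the following properties.
\begin{enumerate}
\item[(a)] Each $\chi_{H_v}$ has simple roots, and each nonzero eigenvalue of $A$ is simple. The $0$-components are the traps. The matrix $A$ is diagonalizable over $\Kb$, so $R=\sum_\theta\Pi_\theta/(s-\theta)$, where the $\Pi_\theta$ are the spectral projections.
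\item[(b)] $(\Pi_\theta)_{vw}\ne0$ if and only if $w$ reaches a $\theta$-component that reaches $v$.
\item[(c)] The $\theta$-eigenspace has a basis of vectors $\xi^S$ indexed by the $\theta$-components. The support of $\xi^S$ is the set of compartments reached from $S$, and these supports are disjoint. For $w\in S$, column $w$ of $\Pi_\theta$ is a nonzero multiple of $\xi^S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions about $\theta=0$ are standard (see \cite{FJ}). For positive rates, $A^T$ generates a Markov chain that is killed at the leaks, and $e^{tA}$ converges to $\Pi_0$. So the eigenvalue $0$, if present, is semisimple. The stationary distributions of the traps form a basis of its eigenspace, and column $w$ of $\Pi_0$ weights them by the absorption probabilities from $w$. Taking the rates algebraically independent over $\Q$ transfers these facts to $K$.

Next fix $v$, and choose a spanning tree of $H_v$ directed toward $v$. Give its edges distinct positive rates, and set all other parameters to zero. Then $A_{H_v}$ is triangular in a suitable order, with distinct eigenvalues. The eigenvector belonging to the diagonal entry at $w$ is nonzero exactly along the tree path from $w$ to $v$. Hence both the discriminant of $\chi_{H_v}$ and the determinant of the matrix with rows $e_v^TA_{H_v}^m$, $0\le m<|H_v|$, are nonzero at this point. They are therefore nonzero in $K$. So $\chi_{H_v}$ has simple roots, and
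\begin{equation}\label{eq:obs}
\text{every eigenvector of $A_{H_v}$ has nonzero coordinate $v$.}
\end{equation}

In particular each $\chi_S$ has simple roots. For distinct strong components, $\chi_S$ and $\chi_{S'}$ involve disjoint sets of parameters, and both are homogeneous in $s$ and the parameters. Their only possible common irreducible factor is therefore $s$. This proves (a).

Now let $\theta\neq0$ be an eigenvalue. Let $S$ be its unique $\theta$-component, and let $\xi$ and $\eta$ be right and left eigenvectors, so that $\Pi_\theta=\xi\eta/(\eta\xi)$. It remains to find their supports.

The restriction of $\xi$ to $H_v$ is zero or is a $\theta$-eigenvector of $A_{H_v}$. If $S$ does not reach $v$, it must be zero. If $S$ reaches $v$, it cannot be zero, because $\theta$ is not an eigenvalue of $A_{V\setminus H_v}$. In that case $\xi_v\ne0$ by \eqref{eq:obs}.

In the same way, $\eta$ vanishes on the compartments that do not reach $S$. Since $\eta\xi\ne0$, it does not vanish identically on $S$. Suppose that $\eta_w=0$. Then $\eta$ restricts to a left eigenvector of $A_{V\setminus\{w\}}$, for which $\theta$ is simple by (a). So we may scale $\eta$ to be algebraic over the field generated by the parameters outside column $w$. Coordinate $w$ of $\eta A=\theta\eta$ reads $\sum_{w\to v}a_{vw}\eta_v=0$, which forces $\eta_v=0$ for every edge $w\to v$. Thus $\eta$ vanishes on everything that $w$ reaches, and so $w$ does not reach $S$. This proves (b) and (c).
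\end{proof}

We now define the additional equations. Let $i\neq k$ be outputs, put $H=H_i\cup H_k$, and let $v\in H_i\cap H_k$. For $j\in H$ set
\[
D_j=\frac{N^H_{kv}N^H_{ij}-N^H_{iv}N^H_{kj}}{\chi_H}.
\]
Then $D_v=0$. For $j\ne v$, Jacobi's identity says that $D_j$ is, up to sign, the minor of $sI-A_H$ obtained by deleting rows $v,j$ and columns $i,k$. So each $D_j$ is a polynomial. By \eqref{eq:row} and Lemma~\ref{lem:mult},
\begin{equation}\label{eq:two}
N^H_{kv}(\partial)\,y_i-N^H_{iv}(\partial)\,y_k=\sum_{j\in In\cap H}D_j(\partial)\,u_j
\end{equation}
is an input-output equation. It involves only the two output-reachable subgraphs. Its coefficients are signed sums over spanning forests, by the all-minors matrix-tree theorem \cite{Chaiken}.

\begin{theorem}[Generators]\label{thm:gen}
Let $\M$ be any linear compartmental model, and choose a compartment $v_S$ in each strong component $S$. Every input-output equation of $\M$ is a $K$-linear combination of the following equations and their derivatives:
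\begin{enumerate}
\item equation \eqref{eq:one}, for each output $i$;
\item equation \eqref{eq:two} with $v=v_S$, for each pair of outputs $i\ne k$ and each strong component $S\subseteq H_i\cap H_k$.
\end{enumerate}
The equations \eqref{eq:one} alone suffice if and only if the sets $H_i$, $i\in Out$, are pairwise disjoint.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mult}, an equation is determined by its left side $q$. By Lemma~\ref{lem:spec}(a), the left sides form the module
\begin{equation}\label{eq:Q}
Q=\{q\in K[s]^{Out}: q(\theta)\Pi_\theta=0\text{ for all }\theta\}.
\end{equation}
It suffices to show that the listed equations generate $Q$ after extending scalars to $\Kb$ and localizing at $(s-\theta)$, for each $\theta\in\Kb$.

Fix $\theta$. For a $\theta$-component $S$, let $O_S$ be the set of outputs that $S$ reaches. These sets are disjoint; let $O$ be their union. The polynomial $\chi_{H_i}$ has a simple zero at $\theta$ if $i\in O$, and no zero there otherwise. Locally, then, the equations \eqref{eq:one} generate all $q$ with $q(\theta)|_O=0$. So we need only show that the values $q(\theta)|_O$, $q\in Q$, are spanned by those of the equations in (2).

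By \eqref{eq:Q}, each such value is orthogonal to every $\xi^S$. It is therefore a combination of the vectors $\xi^S_ke_i-\xi^S_ie_k$ with $i,k\in O_S$ distinct. For such $i,k$, the set $H=H_i\cup H_k$ contains no $\theta$-component other than $S$. So $\theta$ is a simple root of $\chi_H$, and \eqref{eq:row} gives
\[
N^H_{iv}(\theta)=\chi_H'(\theta)\,(\Pi_\theta)_{iv},\qquad N^H_{kv}(\theta)=\chi_H'(\theta)\,(\Pi_\theta)_{kv}.
\]
Take $v=v_S$. By Lemma~\ref{lem:spec}(c), the left side of \eqref{eq:two} evaluates at $\theta$ to a nonzero multiple of $\xi^S_ke_i-\xi^S_ie_k$, as required.

If the $H_i$ are disjoint, list (2) is empty. Otherwise the last computation gives an equation whose $q_i$ is nonzero at a root of $\chi_{H_i}$. That equation is not generated by the equations \eqref{eq:one}.
\end{proof}

\begin{eg}[Example~\ref{ex:run}, continued]\label{ex:run2}
The only equation \eqref{eq:two} has $v=3$. It is
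\begin{equation}\label{eq:run}
a_{23}y_1'-a_{13}y_2'=a_{23}u_1-a_{13}u_2 .
\end{equation}
\end{eg}

\subsection{Input-output GCDs}\label{sec:gcd}

The \emph{input-output GCD} of $y_i$ is the monic GCD of $\chi_V$ and the $N^V_{ij}$, $j\in In$. Question 3.18 of \cite{GHMS} asks when it equals $1$. Question 2.9 there asks when dividing the equation $\chi_V(\partial)y_i=\sum_{j\in In}N^V_{ij}(\partial)u_j$ by it leaves an input-output equation. We answer both by showing that the divisor found in \cite[Proposition 3.24]{GHMS} is the whole GCD.

\begin{proposition}\label{prop:gcd}
Let $i\in Out$ and $\overline H=H_i\setminus U$. The least common denominator of the $R_{ij}$, $j\in In$, is $\chi_{\overline H}$, and the input-output GCD of $y_i$ is $\chi_{V\setminus\overline H}$. The GCD is $1$ if and only if $\overline H=V$. Dividing by it leaves an input-output equation if and only if $H_i\cap U=\emptyset$.
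\end{proposition}

\begin{proof}
By Lemma~\ref{lem:spec}, the poles of these $R_{ij}$ are simple, and together they are the roots of $\chi_{\overline H}$, which has simple roots. This gives the denominator. Since $N^V_{ij}=\chi_VR_{ij}$, the GCD is $\chi_V/\chi_{\overline H}$.

If $\overline H=H_i$, the divided equation is \eqref{eq:one}. Otherwise its order in $y_i$ is less than $|H_i|$. By Theorem~\ref{thm:gen} with $Out=\{i\}$, it is then not an input-output equation.
\end{proof}

\subsection{Orders of input-output equations}\label{sec:orders}

For a finite set $Z$ of derivatives of inputs and outputs, let $d(Z)$ be the dimension of the space of input-output equations that involve only $Z$. We will compute $d(Z)$ from the following graph.

\begin{defn}
The \emph{derivative graph} of $\M$ has vertices $x_v^{(m)}$ and $u_j^{(m)}$, for $v\in V$, $j\in In$, and $m\ge0$. The edges into $x_v^{(m+1)}$ come from $x_v^{(m)}$, from $x_w^{(m)}$ for each edge $w\to v$, and from $u_v^{(m)}$ if $v\in In$. Its sources are the free variables. We identify $y_i^{(m)}$ with $x_i^{(m)}$. Let $\rho(Z)$ be the largest number of vertex-disjoint directed paths from sources to $Z$, where a path may be a single vertex.
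\end{defn}

For the rest of this subsection, fix $\lambda\in\N^{Out}$ and $\kappa\in\N^{In}$, where $0\in\N$, and let
\begin{equation}\label{eq:Z}
Z=\{y_i^{(m)}:0\le m<\lambda_i\}\cup\{u_j^{(m)}:0\le m<\kappa_j\}.
\end{equation}
Our goal is the formula $d(Z)=|Z|-\rho(Z)$.

Put $\lambda_v=0$ for $v\notin Out$ and $\kappa_v=\infty$ for $v\notin In$. For a polynomial $g$, let $\len g=\deg g+1$, with $\len 0=0$. Call a $V\times V$ matrix $B$ a \emph{$G$-matrix} if $B_{vw}=0$ unless $v=w$ or $w\to v$. For such a matrix, let $P(B)$ be the space of polynomial row vectors $p$ satisfying
\[
\len p_w\le\kappa_w\quad\text{and}\quad\len\big(p(sI-B)\big)_w\le\lambda_w\qquad\text{for all }w\in V.
\]
Here
\begin{equation}\label{eq:col}
\big(p(sI-B)\big)_w=(s-B_{ww})\,p_w-\sum_{w\to v}B_{vw}\,p_v .
\end{equation}
Lemma~\ref{lem:mult} gives $d(Z)=\dim_KP(A)$. Considering an entry of largest degree shows that $\len p_w\le\max_v\lambda_v$ on $P(B)$. So $P(B)$ is the kernel of a finite matrix whose entries are integer polynomials in the entries of $B$. Its dimension cannot decrease under specialization.

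For $\nu\in\N^V$, let $\mu_w$ be the largest of the following numbers: $0$; the $\nu_v$ with $w\to v$; and $\nu_w+1$ if $\nu_w>0$. If $\len p_v\le\nu_v$ for all $v$, then \eqref{eq:col} has length at most $\mu_w$. Counting the coefficients of such a $p$, minus the conditions imposed by $\lambda$, gives
\[
f(\nu)=\sum_v\nu_v-\sum_w\max(0,\mu_w-\lambda_w).
\]

\begin{lemma}\label{lem:easy}
If $\nu\le\kappa$, then $f(\nu)\le|Z|-\rho(Z)\le d(Z)$.
\end{lemma}

\begin{proof}
Let $X=Z\cup\{x_w^{(m)}:m<\mu_w\}$ and $X'=\{x_v^{(m)}:1\le m\le\nu_v\}$. The set $X$ contains $X'$ and all in-neighbors of $X'$, and $X'$ contains no source. So on any path from a source to $Z$, the first vertex in $X$ is not in $X'$. Hence $\rho(Z)\le|X|-|X'|=|Z|-f(\nu)$.

By Menger's theorem, some set $Y$ of $\rho(Z)$ vertices meets every path from a source to $Z$. As a linear form in the free variables, each vertex that is not a source is a combination of its in-neighbors. Substituting repeatedly, and stopping at vertices of $Y$, expresses each element of $Z$ in terms of $Y$. Thus the span of $Z$, which has dimension $|Z|-d(Z)$, has dimension at most $\rho(Z)$.
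\end{proof}

The next lemma is the main step. Its use of nonzero principal minors to obtain a map with finite fibers recalls Friedland's solution of the multiplicative inverse eigenvalue problem \cite{Friedland}.

\begin{lemma}\label{lem:key}
Let $B$ be a complex $G$-matrix whose $|E|+n$ allowed entries are algebraically independent over $\Q$. Let $\nu_v=\max\{\len p_v:p\in P(B)\}$. Then $\dim P(B)\le f(\nu)$.
\end{lemma}

\begin{proof}
If $P(B)=0$, then $\nu=0$ and $f(\nu)=0$. Assume that $P(B)\ne0$, and let
\[
V_+=\{v:\nu_v>0\},\qquad W=\{w:\mu_w>\lambda_w\}.
\]
Call $(v,w)\in V_+\times W$ \emph{tight} if $v=w$ and $\nu_w+1=\mu_w$, or if $w\to v$ and $\nu_v=\mu_w$. Every $w\in W$ lies in a tight pair $(v,w)$. Let $C$ be the $V_+\times W$ matrix with $C_{ww}=1$ and $C_{vw}=-B_{vw}$ at tight pairs of these two kinds, and zeros elsewhere.

For $p$ with $\len p_v\le\nu_v$ for all $v$, write
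\[
p_v=\sum_{m=0}^{\nu_v-1}p_{v,m}\,s^{\nu_v-1-m},
\]
and set $p_{v,m}=0$ for all other $m$. Put $c=(p_{v,0})_{v\in V_+}$ and $\delta_w=-B_{ww}$. For $w\in W$, let $g_{w,m}$ be the coefficient of $s^{\mu_w-1-m}$ in \eqref{eq:col}. Then $p\in P(B)$ if and only if
\begin{equation}\label{eq:g}
g_{w,m}=0\qquad(w\in W,\ 0\le m<\mu_w-\lambda_w).
\end{equation}
The equations with $m=0$ say that $cC=0$. By the definition of $\nu$, a general element of $P(B)$ has $c\in(\C^*)^{V_+}$.

\smallskip
\emph{Step 1: a matching.} A square submatrix of $C$ is nonsingular whenever its tight pairs contain a perfect matching. Indeed, a perfect matching is determined by its pairs $(v,w)$ with $v\ne w$, so different matchings give different monomials in the entries of $B$.

We claim that $W$ can be matched into $V_+$ by tight pairs. If not, Hall's theorem gives a minimal set $W'\subseteq W$ whose set $T$ of tight neighbors satisfies $|T|<|W'|$. The set $T$ is nonempty. Remove one element from $W'$ to get $W''$. By minimality, $W''$ can be matched into $T$, and hence onto $T$. So the submatrix $C[T,W'']$ is nonsingular, and $cC=0$ forces $c|_T=0$. This is false for a general element of $P(B)$, which proves the claim.

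Fix an injection $\tau:W\to V_+$ with every $(\tau(w),w)$ tight, and let $L=(C_{\tau(w),w'})_{w,w'\in W}$. All principal minors of $L$ are nonzero. By Jacobi's identity, so are all principal minors of $L^{-1}$. Also, the solutions of $cC=0$ form a space of dimension $|V_+|-|W|$.

\smallskip
\emph{Step 2: a map with finite fibers.} Keep the off-diagonal entries of $B$ fixed, and fix any $c\in(\C^*)^{V_+}$. Regard the $\delta_v$ ($v\in V$) and the $p_{v,m}$ ($1\le m<\nu_v$) as coordinates on $\C^{n_0}$, where
\[
n_0=n+\sum_v\nu_v-|V_+| .
\]
Give $\delta_v$ weight $1$ and $p_{v,m}$ weight $m$. For $m\ge1$, every term of $g_{w,m}$ has weight at most $m$. The terms of weight $m$ come from tight pairs, and their sum is
\[
h_{w,m}=\sum_{v\in V_+}C_{vw}\,p_{v,m}+C_{ww}\,\delta_w\,p_{w,m-1},
\]
where the last term is omitted if $w\notin V_+$.

For each $w\in W$, \emph{select} all coordinates $p_{\tau(w),m}$, and also $\delta_w$ if $\tau(w)=w$. In either case this selects $\mu_w-1$ coordinates. So the polynomials $g_{w,m}$ with $w\in W$ and $1\le m<\mu_w$, together with the unselected coordinates, define a map $\Phi_c:\C^{n_0}\to\C^{n_0}$.

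We show that the corresponding $h_{w,m}$ and the unselected coordinates vanish together only at the origin. At a common zero, let $z_m=(p_{\tau(w),m})_{w\in W}$ and $\Delta=\diag(\delta_w)_{w\in W}$, and note that $\delta_w=0$ unless $\tau(w)=w$. Then
\[
z_mL+z_{m-1}\Delta=0\qquad\text{for all }m\ge1 .
\]
Indeed, for $m<\mu_w$, coordinate $w$ of the left side is $h_{w,m}$. For $m\ge\mu_w$, all its terms vanish, since $\nu_v\le\mu_w$ for tight $(v,w)$, and $\nu_w=\mu_w-1$ when $\tau(w)=w$.

Let $J=\{w\in W:\delta_w\ne0\}$. Taking principal submatrices on $J$, we obtain
\[
z_m|_J=-z_{m-1}|_J\;\Delta_J\,(L^{-1})_J,
\]
and $\Delta_J(L^{-1})_J$ is invertible. All entries of $z_0$ are nonzero, while $z_m=0$ for large $m$. Hence $J$ is empty. It follows that $z_m=0$ for all $m\ge1$, so the common zero is the origin.

Consequently $\Phi_c$ has finite fibers. An infinite fiber would be an unbounded algebraic set, so it would contain points $\zeta$ along which $t=\max_a|\zeta_a|^{1/\mathrm{wt}(a)}$ tends to infinity. Divide each coordinate $\zeta_a$ by $t^{\mathrm{wt}(a)}$. A limit point of the rescaled points would be a common zero as above, different from the origin.

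\smallskip
\emph{Step 3: counting dimensions.} Let $\mathcal X$ be the variety of pairs $(\delta,p)$ that satisfy \eqref{eq:g} and have $c\in(\C^*)^{V_+}$. For fixed $c$ with $cC=0$, these pairs form the preimage under $\Phi_c$ of a linear subspace of codimension $\sum_{w\in W}(\mu_w-\lambda_w-1)$. By Steps 1 and 2,
\[
\dim\mathcal X\le\big(|V_+|-|W|\big)+n_0-\sum_{w\in W}(\mu_w-\lambda_w-1)=n+f(\nu).
\]
On the other hand, suppose that $\delta\in\C^n$ is algebraically independent over the field generated over $\Q$ by the off-diagonal entries. The resulting matrix is the image of $B$ under a field isomorphism, so it gives the same $\dim P$ and the same $\nu$. The fiber of $\mathcal X$ over $\delta$ therefore has dimension $\dim P(B)$. Such $\delta$ are Zariski dense, so $\dim\mathcal X\ge n+\dim P(B)$.
\end{proof}

Lemma~\ref{lem:key} needs a free diagonal, whereas a compartment without a leak has its diagonal entry determined by the other entries. The next lemma removes this restriction. It begins with a rescaling of the compartments, a device also used in \cite{MSE}.

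\begin{lemma}\label{lem:noleak}
For $B$ as in Lemma~\ref{lem:key}, there is a complex $G$-matrix $B'$ with all column sums zero such that $\dim P(B')=\dim P(B)$.
\end{lemma}

\begin{proof}
In each terminal strong component, choose a compartment at which $\lambda$ is largest. Let $\Lambda$ be the set of chosen compartments; every compartment reaches $\Lambda$. Consider the linear system
\[
\gamma_w=1\quad(w\in\Lambda),\qquad(\gamma B)_w=0\quad(w\notin\Lambda).
\]
If $B$ is replaced by the leak-free compartmental matrix of $G$, then $\gamma=(1,\dots,1)$ is a solution. It is the only one, by Lemma~\ref{lem:spec}(a), because the restriction to $V\setminus\Lambda$ has no trap. By Cramer's rule and algebraic independence, the system for $B$ also has a solution $\gamma$ with no zero entry.

Let $\Gamma=\diag(\gamma)$. The columns of $\Gamma B\Gamma^{-1}$ outside $\Lambda$ sum to zero, and $p\mapsto p\Gamma$ is an isomorphism from $P(\Gamma B\Gamma^{-1})$ to $P(B)$. It now suffices to show that, for any $G$-matrix, changing the diagonal entry at $t\in\Lambda$ leaves $P$ unchanged.

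Let $S$ be the terminal component containing $t$, and let $p\in P$. We claim that $\len p_t\le\lambda_t$. This is clear if $p_t=0$. Otherwise choose $w\in S$ with $\len p_w$ largest. No edge leaves $S$, so \eqref{eq:col} has length $\len p_w+1$. Thus $\len p_t\le\len p_w<\lambda_w\le\lambda_t$, as claimed.

Changing the diagonal entry adds a multiple of $p_t$ to coordinate $t$ of \eqref{eq:col} and affects no other coordinate. So $p$ remains in $P$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{theorem}[Orders]\label{thm:orders}
For every linear compartmental model and every set $Z$ of the form \eqref{eq:Z},
\[
d(Z)=|Z|-\rho(Z)=\max_{\nu\le\kappa}f(\nu).
\]
In particular, $d(Z)$ does not depend on $Leak$, and one maximum-flow computation determines it.
\end{theorem}

\begin{proof}
Take $B$, $\nu$, and $B'$ from Lemmas~\ref{lem:key} and~\ref{lem:noleak}; then $\nu\le\kappa$. The matrix $B'$ is a specialization of $A$ in which all leak parameters are zero. Together with Lemma~\ref{lem:easy}, this gives
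\[
d(Z)=\dim P(A)\le\dim P(B')=\dim P(B)\le f(\nu)\le|Z|-\rho(Z)\le d(Z).
\]
So equality holds throughout, and $\nu$ maximizes $f$ by Lemma~\ref{lem:easy}.
\end{proof}

\begin{rmk}
A maximizer $\nu$ plays the role of the output-reachable subgraph. The elements of $P(A)$ with $\len p_v\le\nu_v$ for all $v$ form a subspace of dimension at least $f(\nu)=d(Z)$, and hence form all of $P(A)$. So every equation in $Z$ can be derived using only the derivatives of order less than $\nu_v$ of the ODE for each $x_v$. In particular, only the rows of $A$ with $\nu_v>0$ are needed.
\end{rmk}

The following corollary answers the question of Ponce Carrion and Sullivant. When $\sum_i\lambda_i=n$, the independence below is what it means for $\lambda$ to give a \emph{parametric profile} in \cite{PCS}.

\begin{corollary}\label{cor:profiles}
The derivatives $y_i^{(m)}$ with $m<\lambda_i$ are algebraically independent over $K(u,u',\dots)$ if and only if the derivative graph has $\sum_i\lambda_i$ vertex-disjoint paths to them from $\{x_v:v\in V\}$.
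\end{corollary}

\begin{proof}
Take every $\kappa_j=\max_i\lambda_i$. Then $Z$ contains every input derivative from which it can be reached, so the independence is equivalent to $d(Z)=0$. By Theorem~\ref{thm:orders}, this means $\rho(Z)=|Z|$. In a system of $|Z|$ disjoint paths, each input derivative in $Z$ is a one-vertex path, and so the other paths start at vertices $x_v$. Conversely, paths starting at the $x_v$ avoid all input derivatives.
\end{proof}

\begin{eg}[Example~\ref{ex:run2}, continued]
Let $Z=\{y_1,y_1',y_2,y_2',u_1,u_2\}$. Every path to $Z$ starts at one of $x_1,x_2,x_3,u_1,u_2$, and $\rho(Z)=5$. So \eqref{eq:run} is the only equation in $Z$, up to a scalar. There is still exactly one after any leaks are added.
\end{eg}

\section{Identifiability results}\label{sec:id}

In this section we find what must be adjoined to $F_0(\M)$ to obtain $F(\M)$ (Theorem~\ref{thm:field}). We then consider adding a leak (Theorem~\ref{thm:leak}).

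For outputs $i\ne k$, let $U_{ik}=U\cap H_i\cap H_k$ and $H=H_i\cup H_k$. Define $r_{ik}\in K[s]$ to be the polynomial of degree less than $|U_{ik}|$ such that
\[
r_{ik}\,N^H_{iv_S}\equiv N^H_{kv_S}\pmod{\chi_S}\qquad\text{for every strong component }S\subseteq U_{ik},
\]
with $r_{ik}=0$ if $U_{ik}$ is empty. The moduli are pairwise coprime by Lemma~\ref{lem:spec}(a), and $N^H_{iv_S}$ is coprime to $\chi_S$ by the proof of Theorem~\ref{thm:gen}. So $r_{ik}$ exists and is unique. The same proof shows that
\begin{equation}\label{eq:ratio}
r_{ik}(\theta)=\xi^S_k/\xi^S_i\qquad\text{for every $\theta$-component }S\subseteq U_{ik}.
\end{equation}

\begin{theorem}[Coefficients]\label{thm:field}
For every linear compartmental model, $F(\M)$ is generated over $\C$ by the coefficients of the equations \eqref{eq:one} and of the polynomials $r_{ik}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gen} with $Out=\{i\}$, equation \eqref{eq:one} is the only monic equation of order $|H_i|$ in $y_i$ that involves no other output. So $F_0(\M)\subseteq F(\M)$.

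In characteristic zero, a subfield of $\Kb$ is the fixed field of the automorphisms that fix it pointwise. So let $\sigma$ be an automorphism of $\Kb$ fixing $F_0(\M)$. We must show that $\sigma$ preserves the $\Kb$-span of the input-output equations if and only if it fixes every $r_{ik}$.

The automorphism $\sigma$ fixes each $\chi_{H_i}$ and the matrix $T=(R_{ij})_{i\in Out,\,j\in In}$. By Proposition~\ref{prop:gcd}, it also fixes each $\chi_{H_i\cap U}$. The nonzero roots of $\chi_{U_{ik}}$ are the common nonzero roots of $\chi_{H_i\cap U}$ and $\chi_{H_k\cap U}$. Hence $\sigma$ permutes the roots of $\chi_{U_{ik}}$.

Let $Y_\theta\subseteq\Kb^{Out}$ be the projection of the $\theta$-eigenspace. By Lemma~\ref{lem:mult} and \eqref{eq:Q}, the input-output equations are the pairs $(q,qT)$ with $q(\theta)$ orthogonal to $Y_\theta$ for all $\theta$. By interpolation, they in turn determine every $Y_\theta$. So $\sigma$ preserves them if and only if
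\begin{equation}\label{eq:Y}
\sigma(Y_\theta)=Y_{\sigma\theta}\qquad\text{for all }\theta.
\end{equation}

First let $\theta\ne0$. The set $O=\{i\in Out:\chi_{H_i}(\theta)=0\}$ is the same for $\theta$ and $\sigma\theta$. If it is empty, both spaces in \eqref{eq:Y} are zero. Otherwise both are lines with support $O$; let $S$ be the $\theta$-component. There are two cases.
\begin{itemize}
\item Suppose an input $j$ reaches $S$. By Lemma~\ref{lem:spec}(b), the residue at $\theta$ of column $j$ of $T$ spans $Y_\theta$. Its image under $\sigma$ is the residue at $\sigma\theta$. So \eqref{eq:Y} holds at $\theta$.
\item Suppose $S\subseteq U$. Then the $\sigma\theta$-component also lies in $U$. By \eqref{eq:ratio}, condition \eqref{eq:Y} at $\theta$ says that $\sigma(r_{ik}(\theta))=r_{ik}(\sigma\theta)$ for all distinct $i,k\in O$.
\end{itemize}

Now let $\theta=0$. The space $Y_0$ is a sum of lines with disjoint supports $Out\cap S$, one for each trap $S$ containing an output. It is $\sigma$-stable if and only if each line is. If an input $j$ reaches $S$, the line is spanned by the part on $Out\cap S$ of the residue at $0$ of column $j$ of $T$, and so it is stable. If $S\subseteq U$, the line is stable if and only if $\sigma$ fixes $r_{ik}(0)$ for all distinct $i,k\in Out\cap S$.

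Altogether, \eqref{eq:Y} says that $\sigma(r_{ik})$ and $r_{ik}$ agree at all $|U_{ik}|$ roots of $\chi_{U_{ik}}$, for every pair $i,k$. By the degree bound, this means $\sigma(r_{ik})=r_{ik}$.
\end{proof}

Part (1) of the next result proves the conjecture of \cite[Remark 3.10]{GHMS} for a class much larger than the strongly connected models. Part (2) says what the coefficient map decides in all cases. Let $\M'$ be the restriction of $\M$ to $V\setminus U$.

\begin{corollary}\label{cor:conj}
Let $\M$ be a linear compartmental model.
\begin{enumerate}
\item If no compartment of $U$ reaches two outputs, then $F(\M)=F_0(\M)$. This holds, in particular, if every compartment is reached by an input.
\item $\M$ is generically locally identifiable from the coefficient map if and only if all of the following hold: $\M'$ is generically locally identifiable; $U$ contains no directed cycle; each compartment of $U$ has at most one outgoing edge or leak in total; and each compartment of $U$ that has one reaches an output.
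\end{enumerate}
\end{corollary}

\begin{proof}
In (1), every $U_{ik}$ is empty.

For (2), Proposition~\ref{prop:gcd} shows that the GCD of the operators in \eqref{eq:one} is $\chi_{H_i\cap U}$. For $i\notin U$, dividing by it gives equation \eqref{eq:one} of $\M'$. So $F_0(\M)$ is generated by $F_0(\M')$, which equals $F(\M')$ by (1), and by the field $F_U$ of coefficients of the $\chi_{H_i\cap U}$. These two fields involve disjoint sets of parameters. It remains to decide when the parameters in the columns indexed by $U$ are algebraic over $F_U$.

Under the stated conditions on $U$, the matrix $A_U$ is triangular in a suitable order. Each of those parameters is then the negative of a root of some $\chi_{H_i\cap U}$, as required.

Conversely, let $U_1$ be the set of compartments of $U$ that reach an output. Then $\trdeg F_U$ is at most the number of nonzero eigenvalues of $A_{U_1}$. By Lemma~\ref{lem:spec}(a), this is the number of compartments of $U_1$ having an outgoing edge or leak, minus the number of traps in $U_1$ with more than one compartment. It can equal the number of parameters only if the last two conditions hold and there is no such trap. Under the last two conditions, a directed cycle in $U$ would be such a trap.
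\end{proof}

\begin{eg}[Example~\ref{ex:run}, continued]
Here $F_0(\M)=\C(a_{13}+a_{23})$ and $r_{12}=a_{23}/a_{13}$. So $F(\M)=K$, although the model is unidentifiable from the coefficient map.
\end{eg}

A strongly connected model without leaks is a single trap. By Corollary~\ref{cor:conj}(1), the next result therefore contains \cite[Theorem 4.3]{GHMS}. As in that proof, the extra identifiable function is a constant coefficient. Theorem~\ref{thm:orders} lets us compare the equations of the two models.

\begin{theorem}[Adding a leak]\label{thm:leak}
Let $\M$ be any linear compartmental model, and obtain $\widetilde\M$ by adding a leak at a compartment $\ell$ of a trap $S$. If $S$ contains an output, then
\[
\trdeg F(\widetilde\M)\ge\trdeg F(\M)+1 .
\]
Hence, if $\M$ is generically locally identifiable, then $\widetilde\M$ is generically locally identifiable if and only if $S$ contains an output.
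\end{theorem}

\begin{proof}
If $S$ contains no output, then $\ell$ lies in no $H_i$. By Theorem~\ref{thm:gen}, no element of $F(\widetilde\M)$ then involves $a_{0\ell}$. So assume that $S$ contains an output $i$.

Take a set $Z$ of the form \eqref{eq:Z} containing all variables of the generators in Theorem~\ref{thm:gen} for $\M$. View its elements as linear forms in the free variables, and choose a basis $Z_0\subseteq Z$ of their span. The coefficients that express the other elements of $Z$ in this basis generate $F(\M)$. Choose a transcendence basis $c_1,\dots,c_t$ among them.

The linear forms for $\widetilde\M$ specialize to those for $\M$ at $a_{0\ell}=0$. So $Z_0$ is independent for $\widetilde\M$, and by Theorem~\ref{thm:orders} it is again a basis. By Cramer's rule, the corresponding coefficients $\tilde c_1,\dots,\tilde c_t\in F(\widetilde\M)$ are defined at $a_{0\ell}=0$ and specialize to $c_1,\dots,c_t$.

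The field $F(\widetilde\M)$ also contains the coefficient of $y_i$ in \eqref{eq:one}, namely
\[
b=\chi_{H_i}(0)+a_{0\ell}\,\chi_{H_i\setminus\{\ell\}}(0),
\]
where both polynomials $\chi$ are those of $\M$. The first term is zero, since $H_i$ contains the trap $S$. The second is nonzero: all of $H_i$ reaches $\ell$, so the restriction to $H_i\setminus\{\ell\}$ has no trap.

Suppose that $\Psi(\tilde c_1,\dots,\tilde c_t,b)=0$ for a nonzero polynomial $\Psi$ over $\C$. Since $b\ne0$, we may assume that $\Psi$ is not divisible by its last variable. Setting $a_{0\ell}=0$ then gives a nontrivial relation among $c_1,\dots,c_t$, a contradiction.
\end{proof}

The converse operation, deleting the leak, can destroy identifiability even for strongly connected models, as Gogishvili showed \cite{Gog}.

\section{Examples showing the limits of the results}\label{sec:ex}

The formula $d(Z)=|Z|-\rho(Z)$ makes sense for every finite set of derivatives. Our first example shows that it can fail when orders are skipped, even if every compartment leaks.

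\begin{eg}[Skipping orders]\label{ex:gaps}
Let $G$ consist of the path $1\to2\to3\to4\to5$ and the edge $1\to5$, with $In=Out=Leak=V$. Let $Z$ consist of the $22$ derivatives with the following orders:
\[
\begin{array}{c|ccccc}
v&1&2&3&4&5\\ \hline
u_v&0,1,3,4&0,2&1,3&2,4&3,5\\
y_v&\text{none}&0,2&1,3&2,4&3,4,5,6
\end{array}
\]
Then $\rho(Z)=22$. Indeed, the twelve input derivatives and $y_2$ are one-vertex paths. Two further paths are
\[
u_1''\to x_1^{(3)}\to y_5^{(4)},\qquad x_1\to x_1'\to x_1''\to x_2^{(3)}\to x_3^{(4)}\to x_4^{(5)}\to y_5^{(6)} .
\]
Each of the remaining seven elements $y_v^{(m)}$ is reached by an edge from $u_v^{(m-1)}\notin Z$.

Nevertheless, $d(Z)\geq 1$. Put $\alpha=A_{11}$ and $\beta=a_{21}a_{32}a_{43}a_{54}/a_{51}$. For $m\in\{0,3\}$, we have
\[
\partial^m(\partial^2-\alpha^2)x_1=u_1^{(m+1)}+\alpha u_1^{(m)},
\]
which is a combination of elements of $Z$. For $m\in\{0,2\}$, differentiate the ODEs of compartments $2,3,4,5$ respectively $m,m+1,m+2,m+3$ times, and eliminate $x_2^{(m+1)},x_3^{(m+2)},x_4^{(m+3)}$. This expresses $\partial^m(\partial^3+\beta)x_1$ as a combination of elements of $Z$. The identity
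\[
(\partial^3+\beta)(\partial^2-\alpha^2)x_1=(\partial^2-\alpha^2)(\partial^3+\beta)x_1
\]
is therefore an input-output equation in $Z$. It is nontrivial, since $y_5^{(6)}$ appears only on the right, with coefficient $1/a_{51}$.
\end{eg}

The second example shows that ``locally'' cannot be replaced by ``globally'' in Theorem~\ref{thm:leak}.

\begin{eg}[Global identifiability]
Consider $1\rightleftarrows2\rightleftarrows3$ with $In=\{1\}$ and $Out=\{2\}$. The right side of \eqref{eq:one} is $a_{21}(\partial+a_{23})u_1$, which gives $a_{21}$ and $a_{23}$. With no leaks, the left side then gives $a_{12}+a_{32}$ and $a_{23}a_{12}+a_{21}a_{32}$. So $F(\M)=K$.

Now add the leak $a=a_{01}$. The field $F(\widetilde\M)$ is generated by $a_{21}$, $a_{23}$, $e=a+a_{12}+a_{32}$, $h=a\,a_{12}$, and
\[
a(e-a+a_{23})+a_{21}(e-a)+(a_{23}-a_{21})h/a .
\]
The last generator is a rational function of degree $3$ in $a$. So the parameter field $\C(a_{21},a_{23},e,h,a)$ has degree $3$ over $F(\widetilde\M)$.
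\end{eg}

\section{Discussion}\label{sec:disc}

Output-reachable subgraphs, taken two at a time, account for all input-output equations of a linear compartmental model. Disjoint paths determine the orders of those equations. The only identifiable information that the single-output equations can miss comes from compartments that no input reaches and that are seen by at least two outputs.

Two problems are not settled here. The first is to compute $d(Z)$ combinatorially for sets that skip orders, where Example~\ref{ex:gaps} rules out the path formula. The second is to characterize by their graphs all models with $F(\M)=F_0(\M)$. Corollary~\ref{cor:conj}(1) gives a sufficient condition, and Theorem~\ref{thm:field} reduces the problem to deciding whether the coefficients of the $r_{ik}$ already lie in $F_0(\M)$.

\end{document}
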